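\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\End}{End}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathcal{R}_1}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Ch}{\widehat{C}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\CFL}{\mathit{CFL}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[A short proof of the splitting of link Floer homology]{A short proof that link Floer homology splits into snake complexes and local systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

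\begin{document}

\begin{abstract}
We give a short proof of Popovi\'c's theorem that every finitely generated free bigraded chain complex over $\F[U,V]/(UV)$, for any field $\F$, is a direct sum of snake complexes, local systems and zero complexes in a unique way. This yields the corresponding splitting of link Floer complexes. In place of the arrow sliding algorithm we use a single induction on vector spaces with two flags: we pass to the graded pieces, split those, and lift the result. No classification theorem for strings and bands is assumed.
\end{abstract}

\maketitle

\section{Introduction}

Link Floer homology, due to Ozsv\'ath and Szab\'o \cite{OS08}, extends knot Floer homology \cite{OS04,Ras03} to links. One of its versions assigns to a nullhomologous link $L$ in a closed oriented $3$-manifold $Y$ a chain complex $\CFL_{\R}(Y,L)$ over the ring $\R=\F[U,V]/(UV)$, well defined up to chain homotopy equivalence.

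Such complexes decompose into pieces of very few kinds. Petkova \cite{Pet13} determined the pieces for thin knots, and Dai, Hom, Stoffregen, and Truong \cite{DHST21} split a standard complex off the complex of any knot in $S^3$. The subject of this paper is the following general statement, which is \cite[Theorem 1.1]{Pop23}.

\begin{theorem}[Popovi\'c]\label{thm:main}
For any field $\F$ and any nullhomologous link $L$ in a closed oriented $3$-manifold $Y$, there are snake complexes $S_1,\dots,S_m$ (Def.~\ref{def:snake}) and local systems $L_1,\dots,L_k$ (Def.~\ref{def:local}) with
\[
\CFL_{\R}(Y,L)\simeq S_1\oplus\dots\oplus S_m\oplus L_1\oplus\dots\oplus L_k.
\]
They are determined up to isomorphism and order.
\end{theorem}

A sum of local systems of one shape and position is again a local system, so uniqueness requires a convention. One may ask that no two of the $L_j$ have the same shape and position, or that every $L_j$ be indecomposable. We prove it under both conventions.

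\begin{corollary}\label{cor:knots}
For a knot in $S^3$, the decomposition contains exactly one snake complex, and it is a standard complex.
\end{corollary}

The proof in \cite{Pop23} extends the arrow sliding algorithm of Hanselman, Rasmussen, and Watson \cite{HRW16}, which also underlies the versions for immersed curves in \cite{KWZ19,KWZ20,Han23}. A second route goes through representation theory, using matrix problems \cite{NR73,Bon75,BD04}, the nets of Haiden, Katzarkov, and Kontsevich \cite{HKK17}, or functorial filtrations \cite{BT16}. In particular, Lipshitz \cite{Lip26} recently pointed out that the splitting is an instance of Bondarenko's decomposition into strings and bands. The difficulty then lies in the theorem being quoted.

We also use nets, but we prove what we need about them in about a page. The vector space $C/(U,V)$ of a reduced complex $C$ has a horizontal and a vertical flag, and the differential identifies graded pieces of these flags in pairs. Each graded piece inherits a flag from the opposite flag, so an identified pair is again a vector space with two flags. The graded pieces of the new flags are again identified in pairs, now by the Zassenhaus lemma. Unless there is nothing to prove, the new problem has a smaller sum of squared dimensions, and a solution of it lifts to a solution of the old one. This is Proposition~\ref{prop:net}. It needs no matrix factorizations, local moves, weights or orderings of sequences.

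The inductive step has a close relative in the theory of algebraic zip data \cite[Section 4]{PWZ11}. The only algebraic results we quote are Fitting's lemma and the Krull--Schmidt theorem, and they enter only in the proof of uniqueness.

\subsection*{Organization}
Sections~\ref{sec:background} and~\ref{sec:local} contain conventions and the definitions of the summands. Section~\ref{sec:classify} proves the algebraic form of the theorem, up to isomorphism and up to homotopy equivalence. Section~\ref{sec:top} deduces Theorem~\ref{thm:main} and Corollary~\ref{cor:knots}. Section~\ref{sec:connection} compares the argument with earlier ones and attributes its ingredients.

\section{Background on link Floer complexes}\label{sec:background}

\subsection{Complexes}
Fix a field $\F$. Give $\R$ the bigrading $\gr=(\gr_U,\gr_V)$ with $\gr(U)=(-2,0)$ and $\gr(V)=(0,-2)$, and put $\m=(U,V)$. A \emph{complex} is a finitely generated free bigraded $\R$-module $C$ with an endomorphism $\partial$ of degree $(-1,-1)$ and square zero. Bases are homogeneous, and chain maps preserve the bigrading. Link Floer complexes are examples; see \cite{OS08,Zem19} and the remark in Section~\ref{sec:top}.

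The quotients $C/V$ and $C/U$ are free complexes over $\F[U]$ and $\F[V]$ respectively. If their homologies are both torsion modules, $C$ has \emph{torsion homology}. We write $\Ch=C/\m C$, and $\bar x\in\Ch$ for the image of an element $x$ of $C$, $C/V$ or $C/U$. We call $C$ \emph{reduced} if $\partial C\subset\m C$, that is, if it has no arrows of length $0$.

Since $\R$ is the ring of pairs in $\F[U]\times\F[V]$ with equal constant terms,
\begin{equation}\label{eq:glue}
C=\{(x',x'')\in C/V\oplus C/U \mid \bar x'=\bar x''\}.
\end{equation}

Homogeneous lifts of a basis of $\Ch$ form a basis of $C$. Indeed, their determinant with respect to a given basis has degree $(0,0)$, so it lies in $\F$, and it is nonzero modulo $\m$. It follows that a chain map which is bijective modulo $\m$ is an isomorphism. It also follows that if $C=C_1\oplus C_2$, then $C_1$ and $C_2$ are free: lift a basis of each $C_i/\m C_i$ to $C_i$. By induction on rank, every complex is a finite direct sum of indecomposable ones.

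\subsection{Snake complexes and zero complexes}

\begin{definition}\label{def:snake}
A \emph{snake complex} is a complex with a basis $x_0,\dots,x_n$, $n\ge0$, whose differential consists of one arrow between $x_{i-1}$ and $x_i$ for each $1\le i\le n$. The arrows may point either way and are alternately horizontal and vertical. A horizontal (resp.\ vertical) arrow from $x$ to $y$ contributes $U^ay$ (resp.\ $V^ay$) to $\partial x$, where $a\geq1$ is its length.

A \emph{zero complex} is a complex with a basis of the form $x,\partial x$.
\end{definition}

For odd $n$, the snake complex is \emph{horizontal} or \emph{vertical} according to its outermost arrows. For even $n$ it is a \emph{standard complex}, numbered so that $x_0$ meets no vertical arrow. All grading shifts are allowed, as they must be in a statement about arbitrary complexes.

\begin{lemma}\label{lem:zero}
\leavevmode
\begin{enumerate}
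\item The indecomposable complexes that are not reduced are exactly the zero complexes.
\item A homotopy equivalence between reduced complexes is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose $x\in C$ is homogeneous and $\partial x\notin\m C$. As $\partial^2=0$, the images of $x$ and $\partial x$ in $\Ch$ are independent, so $x,\partial x$ extend to a basis. Let $\lambda\colon C\to\R$ be the coordinate of $\partial x$. Then $c\mapsto\lambda(\partial c)\,x+\lambda(c)\,\partial x$ is a chain map retracting $C$ onto the zero complex spanned by $x$ and $\partial x$, which is therefore a summand. Conversely, a zero complex is indecomposable because complexes of rank one are reduced.

(2) Modulo $\m$ both differentials vanish, so the induced map is bijective.
\end{proof}

\section{Local systems}\label{sec:local}

\subsection{Simplified decompositions}
We recall two notions from \cite[Section 3]{Pop23}. A decomposition of a complex into free submodules is \emph{simplified} if, modulo $V$, the differential either kills each summand or maps it isomorphically onto $U^a$ times another, with no summand hit twice, and if the same holds with $U$ and $V$ exchanged. An \emph{indecomposable local system} is a reduced indecomposable complex that has torsion homology and a simplified decomposition.

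The simplified decompositions we construct have the following special form.

\begin{definition}\label{def:block}
A \emph{block decomposition} of $C$ is a module decomposition $C=\bigoplus_X\R\otimes_\F X$ together with a set of horizontal and vertical \emph{arrows}, subject to three conditions.
\begin{enumerate}
\item Each \emph{block} $X\subset C$ is a nonzero $\F$-subspace in a single bigrading. Each arrow is a linear isomorphism between two different blocks and has a positive integer \emph{length}.
\item A block meets at most one horizontal and at most one vertical arrow.
\item For $x\in X$ we have $\partial x=U^a\varphi(x)+V^b\psi(x)$, where $\varphi$ and $\psi$ are the horizontal and vertical arrows leaving $X$ and $a,b$ are their lengths. A term is omitted if there is no such arrow.
\end{enumerate}
\end{definition}

The blocks and arrows form a graph. By (2) its components are paths (possibly with one vertex) and cycles, and by (3) each component spans a summand of the complex. Modulo torsion, $H_*(C/V)$ is free on the blocks that meet no horizontal arrow, and $H_*(C/U)$ is free on those that meet no vertical arrow. Thus a component has torsion homology exactly when it is a cycle.

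\subsection{Shape}
To a step along a horizontal arrow of length $a$ we assign the \emph{letter} $h_a$, or $h_a^{-1}$ if the step goes against the arrow. Vertical arrows give letters $v_a^{\pm1}$. A \emph{word} is a sequence of letters that are alternately horizontal and vertical. The walks in the graph that spell words are exactly those that never retrace the previous step.

Going around a cycle indefinitely spells a periodic word. Taken up to shift and change of direction, this is the \emph{shape} of the cycle; in \cite[Section 3.2]{Pop23} it is written as a periodic sequence of signed lengths. To record also the \emph{position}, we include the bigradings of the blocks visited. By Corollaries~\ref{cor:indec} and~\ref{cor:invariants}, every indecomposable local system is given by a cycle, whose shape and position depend only on its isomorphism class.

\begin{definition}\label{def:local}
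A \emph{local system} is a nonzero finite direct sum of indecomposable local systems that all have one shape and position.
\end{definition}

\section{Classifying algebraic complexes}\label{sec:classify}

The goal of this section is the following result, which comprises Theorems 4.1 and 4.2 of \cite{Pop23}. Uniqueness is meant under either convention from the introduction.

\begin{theorem}\label{thm:alg}
Let $C$ be a complex.
\begin{enumerate}
\item $C$ is isomorphic to a direct sum of snake complexes, local systems and zero complexes.
\item $C$ is homotopy equivalent to a direct sum of snake complexes and local systems.
\end{enumerate}
In each case the summands are unique up to isomorphism and order.
\end{theorem}

\subsection{Nets}
A \emph{flag} in a vector space $W$ is a chain of subspaces $0=F_0\subset F_1\subset\dots\subset F_r=W$, with repetitions allowed. Its \emph{layers} are the nonzero quotients $F_i/F_{i-1}$.

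\begin{definition}
A \emph{net} consists of finitely many finite-dimensional vector spaces, two flags in each of them, a set of disjoint pairs of layers, and an isomorphism between the two layers of each pair. Layers that occur in a pair are \emph{matched}.
\end{definition}

The two flags of a space have separate sets of layers, even if they happen to coincide. Any two different layers may form a pair, including two layers of one flag.

\begin{definition}
A \emph{splitting} of a net is a direct sum decomposition of each of its spaces into nonzero subspaces, called \emph{blocks}, with two properties.
\begin{enumerate}
\item[(S1)] Every member of every flag is a sum of blocks. Hence a layer $F_i/F_{i-1}$ is the direct sum of the isomorphic images of the blocks lying in $F_i$ but not in $F_{i-1}$. These images are the \emph{blocks of the layer}.
\item[(S2)] The isomorphism of each pair carries the blocks of one layer onto the blocks of the other.
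\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:net}
Every net has a splitting.
\end{proposition}

\begin{proof}
We use induction on $c(\cN)=\sum_W(\dim W)^2$, where $W$ runs over the spaces of the net $\cN$.

\emph{Step 1: a new net.} Let $W$ be a space of $\cN$, with flags $F$ and $G$, and put
\[
W_{ij}=\frac{F_i\cap G_j}{(F_{i-1}\cap G_j)+(F_i\cap G_{j-1})}.
\]
As $j$ varies, the images of $F_i\cap G_j$ form a flag in $F_i/F_{i-1}$, and its $j$th quotient is $W_{ij}$ by the modular law. Symmetrically, $G_j/G_{j-1}$ has a flag whose $i$th quotient is the same space $W_{ij}$. In this way every layer of $\cN$ inherits a flag.

Define a net $\cN'$ with one space for each pair of $\cN$, obtained by identifying the two layers through the given isomorphism. Its two flags are the ones inherited by the two layers. A nonzero $W_{ij}$ thus occurs as a layer of $\cN'$ once for each of $F_i/F_{i-1}$ and $G_j/G_{j-1}$ that is matched in $\cN$. If it occurs twice, we pair the two occurrences by the identity map.

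\emph{Step 2: the new net is smaller.} Each space of $\cN'$ comes from two layers $E$ of $\cN$, and each space of $\cN$ has two flags. Therefore
\[
2c(\cN')=\sum_{E\text{ matched}}(\dim E)^2\le\sum_{\text{all }E}(\dim E)^2\le 2c(\cN).
\]
If no flag of $\cN$ has more than one layer, we obtain a splitting by making each nonzero space a single block. Otherwise the last inequality is strict, and $\cN'$ has a splitting by induction.

\emph{Step 3: lifting.} The splitting of $\cN'$ decomposes each $W_{ij}$ that occurs in $\cN'$. If it occurs twice, the two decompositions agree by (S2). Call the summands \emph{pieces}, and regard any other nonzero $W_{ij}$ as a single piece. We then have decompositions
\begin{equation}\label{eq:AB}
F_i/F_{i-1}=\bigoplus_j\bigoplus_{P\subset W_{ij}}A_P,
\qquad
G_j/G_{j-1}=\bigoplus_i\bigoplus_{P\subset W_{ij}}B_P,
\end{equation}
indexed by pieces, in which $A_P$ and $B_P$ lie in the images of $F_i\cap G_j$ and map isomorphically onto $P$. For a matched layer, we take the blocks of the corresponding space of $\cN'$. For an unmatched layer, we take arbitrary lifts of the pieces.

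Fix a piece $P\subset W_{ij}$. For each vector $p$ in a basis of $P$, choose $a,b\in F_i\cap G_j$ representing the elements of $A_P$ and $B_P$ that map to $p$. Then $a-b=f+g$ with $f\in F_{i-1}\cap G_j$ and $g\in F_i\cap G_{j-1}$. The vector
\[
x_p=a-f=b+g\in F_i\cap G_j
\]
is congruent to $a$ modulo $F_{i-1}$ and to $b$ modulo $G_{j-1}$. So the span $X_P$ of the $x_p$ projects isomorphically onto both $A_P$ and $B_P$.

By \eqref{eq:AB} and induction on $i$, the subspace $F_i$ is the direct sum of the $X_P$ whose first index is at most $i$. The same holds for $G_j$ and the second index. Hence the $X_P$ decompose $W$ and satisfy (S1). On the two layers of a pair of $\cN$ they induce the blocks of one and the same space of $\cN'$, which is (S2).
\end{proof}

\subsection{The net of a complex}\label{sub:netofC}
Let $C$ be reduced. For $a\ge0$, define a linear relation on $\Ch$ by
\[
h_a=\{(\bar x,\bar y)\mid x,y\in C/V,\ \partial x=U^ay\}\subset\Ch\oplus\Ch.
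\]
Let $\cZ_a$ and $\cB_a$ be its projections to the first and second factor. They are graded subspaces, and $\cB_0=0$ and $\cZ_1=\Ch$ because $C$ is reduced.

Multiplication by $U$ is injective on $C/V$, and $\bar x=0$ means that $U$ divides $x$. For $a\ge1$, this gives
\[
(\xi,0)\in h_a\iff\xi\in\cZ_{a+1},
\qquad
(0,\eta)\in h_a\iff\eta\in\cB_{a-1}.
\]
Consequently $h_a$ induces a homogeneous isomorphism $d_a\colon\cZ_a/\cZ_{a+1}\to\cB_a/\cB_{a-1}$, and
\begin{equation}\label{eq:h}
h_a=\{(\xi,\eta)\in\cZ_a\oplus\cB_a\mid d_a[\xi]=[\eta]\}.
\end{equation}
If $\partial x=U^ay$, then $U^a\partial y=0$ and so $\partial y=0$. In particular $\cB_a\subset\cZ_b$ for all $a$ and $b$.

The elements $\partial x$, for homogeneous $x\in C/V$ with $\bar x\ne0$, lie in finitely many bigradings. Choose $n$ so large that $U^{n+1}(C/V)$ vanishes in all of them. Then every homogeneous element of $\cZ_{n+1}$ has a homogeneous lift $x\in C/V$ with $\partial x=0$. The \emph{horizontal flag} of $\Ch$ is
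\[
0=\cB_0\subset\cB_1\subset\dots\subset\cB_n\subset\cZ_{n+1}\subset\dots\subset\cZ_2\subset\cZ_1=\Ch.
\]
Exchanging $U$ and $V$ gives relations $v_a$ and a \emph{vertical flag}.

The spaces of the net $\cN(C)$ are the nonzero homogeneous components of $\Ch$, each with its part of these two flags. The pairs are given by the nonzero homogeneous components of $d_1,\dots,d_n$ and of their vertical counterparts.

\subsection{Existence of decomposition}

\begin{proposition}\label{prop:block}
Every reduced complex has a block decomposition.
\end{proposition}

\begin{proof}
Choose a splitting of $\cN(C)$. By (S2), $d_a$ pairs the blocks belonging to $\cZ_a/\cZ_{a+1}$ with those belonging to $\cB_a/\cB_{a-1}$, through isomorphisms $\varphi\colon X\to X'$. These will be the horizontal arrows of length $a$. Every block meets exactly one horizontal arrow, except that the blocks belonging to $\cZ_{n+1}/\cB_n$ meet none.

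We define a graded linear section $s'\colon\Ch\to C/V$ one arrow at a time. Let $\varphi\colon X\to X'$ have length $a$, and let $\xi$ run through a basis of $X$. By \eqref{eq:h} we have $(\xi,\varphi\xi)\in h_a$. So there are homogeneous lifts $s'(\xi)$ and $s'(\varphi\xi)$ with
\[
\partial s'(\xi)=U^as'(\varphi\xi),\qquad\text{and hence}\qquad\partial s'(\varphi\xi)=0.
\]
The remaining blocks lie in $\cZ_{n+1}$, and on them we choose $s'$ with $\partial s'=0$. In the same way we obtain vertical arrows and a section $s''\colon\Ch\to C/U$.

By \eqref{eq:glue}, $s=(s',s'')$ is a graded linear section of $C\to\Ch$. Lifts of a basis form a basis, so $C=\bigoplus_X\R\otimes_\F s(X)$. The formula in Definition~\ref{def:block}(3) holds modulo $V$ and modulo $U$ by construction, and therefore holds in $C$.
\end{proof}

\begin{corollary}\label{cor:indec}
A reduced indecomposable complex is either a snake complex or an indecomposable local system. In the second case it has a block decomposition whose graph is a cycle.
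\end{corollary}

\begin{proof}
The graph of a block decomposition must be connected. If it is a cycle, the homology is torsion and the complex is an indecomposable local system. If it is a path, the homology is not torsion. Choose a basis of an end block $X$ and transport it along the path by the arrows and their inverses. This exhibits the complex as a sum of $\dim X$ snake complexes, and indecomposability forces $\dim X=1$.
\end{proof}

\subsection{Uniqueness of decomposition}
To apply the Krull--Schmidt theorem, we need to know that snake complexes are indecomposable and that shapes are invariants. Both facts follow from an intrinsic count of walks.

Let $C$ be reduced. Read the letters $h_a,v_a$ as the relations of Section~\ref{sub:netofC}, and $h_a^{-1},v_a^{-1}$ as the same relations with the factors exchanged. For a letter $\ell$ and a subspace $T\subset\Ch$, put
\[
\ell T=\{\xi\mid(\xi,\eta)\in\ell\text{ for some }\eta\in T\}.
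\]
For a finite word $w=\ell_1\cdots\ell_r$, put $wT=\ell_1(\cdots(\ell_rT))$ and $Q_w(C)=w\Ch/w0$. The bigraded vector space $Q_w(C)$ is an isomorphism invariant of $C$ and is additive under direct sums.

\begin{lemma}\label{lem:walks}
For any block decomposition of $C$, the bigraded space $Q_w(C)$ is isomorphic to the sum of the blocks at which a walk spelling $w$ begins.
\end{lemma}

\begin{proof}
Identify the blocks with their images in $\Ch$. By Definition~\ref{def:block}, $\cZ_a$ is the sum of all blocks other than the sources of horizontal arrows of length less than $a$, and $\cB_a$ is the sum of the targets of horizontal arrows of length at most $a$. The map $d_a$ is the direct sum of the horizontal arrows of length $a$. So \eqref{eq:h} and its vertical analogue show that, whenever $T$ is a sum of blocks, so is $\ell T$, and
\[
\ell T=\ell0\oplus\bigoplus\{X\mid\text{a step with letter $\ell$ leads from $X$ to a block in $T$}\}.
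\]
Apply this to $T=w\Ch$ and $T=w0$. A block lies in $\ell w\Ch$ but not in $\ell w0$ exactly when a step with letter $\ell$ leads from it to a block lying in $w\Ch$ but not in $w0$. The lemma follows by induction, starting from the empty word.
\end{proof}

\begin{corollary}\label{cor:invariants}
Snake complexes are indecomposable. Two cycles that give isomorphic complexes have the same shape and position.
\end{corollary}

\begin{proof}
Let $S$ be a snake complex with $n$ arrows, and let $w$ be the word read from one end to the other. Then $Q_w(S)\ne0$, while $Q_{w'}(S)=0$ for all words $w'$ of length $n+1$. By additivity, some indecomposable summand $D$ has these two properties as well. In a block decomposition of $D$, the graph cannot be a cycle by the second property. By the first, it is a path with at least $n+1$ vertices. Comparing ranks gives $D=S$.

Now take two cycles giving isomorphic complexes, and read an infinite word around the first, starting at a block of bigrading $g$. By Lemma~\ref{lem:walks}, each initial segment can be read in the second cycle from a block of bigrading $g$. There are finitely many blocks, so one of them serves for all segments. Hence the periodic words agree. So do the bigradings along them, which are determined by $g$ and the letters.
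\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Write $C$ as a sum of indecomposable complexes. By Lemma~\ref{lem:zero} and Corollary~\ref{cor:indec}, each is a zero complex, a snake complex or an indecomposable local system. This gives the decomposition in (1), and discarding the zero complexes, which are contractible, gives the one in (2).

A complex $D$ is finitely generated and has finite dimension in each bigrading, so its algebra $\End(D)$ of chain maps is finite dimensional. If $D$ is indecomposable, this algebra has no idempotents besides $0$ and $1$, and so it is local by Fitting's lemma. The Krull--Schmidt theorem \cite[Theorem 4.2]{Kra15} states that, in an additive category, two finite decompositions of an object into summands with local endomorphism rings agree up to isomorphism and order.

Zero complexes and snake complexes are indecomposable by Lemma~\ref{lem:zero} and Corollary~\ref{cor:invariants}. This proves uniqueness in (1) when the local systems are indecomposable. Under the other convention, the local systems arise by collecting the indecomposable ones by shape and position. These are isomorphism invariants, so uniqueness holds there too. Finally, two decompositions as in (2) are reduced and homotopy equivalent. They are isomorphic by Lemma~\ref{lem:zero}, and uniqueness in (1) applies.
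\end{proof}

\section{Topological applications}\label{sec:top}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:alg}(2) to $C=\CFL_{\R}(Y,L)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:knots}]
For the complex $C$ of a knot in $S^3$, the ranks of $H_*(C/U)$ and $H_*(C/V)$ are $(1,1)$. A local system contributes $(0,0)$ to this pair. Standard, horizontal and vertical snake complexes contribute $(1,1)$, $(2,0)$ and $(0,2)$ respectively. So there is one snake complex, and it is standard. Its basis element $x_0$ generates $H_*(C/U)$ modulo torsion and thus satisfies the usual normalization $\gr_U(x_0)=0$.
\end{proof}

\begin{remark}
Like \cite{Pop23}, we have treated link Floer complexes as $\Z\oplus\Z$ graded. In a nontorsion $\mathrm{Spin}^c$ structure the Maslov grading is only cyclic, but the proof is unaffected. It works for a grading by any abelian group in which the degrees of $U$ and $V$ have infinite order. This hypothesis gives the three facts we used: the degree zero part of $\R$ is $\F$, a complex has finite dimension in each degree, and $U^nC$ and $V^nC$ vanish in a given degree for large $n$. For a nullhomologous link, the hypothesis holds because of the Alexander grading.
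\end{remark}

\section{Connection with earlier proofs}\label{sec:connection}

Describing $C$ by $C/V$, $C/U$ and an identification of their reductions is standard. It appears in the triples of Burban and Drozd \cite{BD04}, in \cite{KWZ20}, and in the two-story complexes of \cite{Pop23}. The horizontal flag consists of the boundaries and cycles of the Bockstein spectral sequence, and the order of its layers is, up to direction, the order on signed lengths in \cite{DHST21}.

The name ``net'' and the translation of complexes into pairs of flags with matched layers come from \cite{HKK17}, where our nets would be called representations of nets. As a statement, Proposition~\ref{prop:net} is essentially the existence part of their classification, which is proved by a reduction in the tradition of Nazarova and Roiter \cite{NR73}. The idea of reducing a problem to a smaller one of the same kind belongs to that tradition. Passing to the graded pieces with their induced flags is the linear algebra analogue of passing to a Levi subgroup in \cite[Section 4]{PWZ11}; see also the earlier refinement procedures in \cite{Lus04,MW04}.

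What we contribute is the use of this step on all layers of a net at once, with the measure $c(\cN)$ and the lifting of blocks, as a complete proof of the splitting. Arrow sliding chooses two simplified bases at the outset and then repairs the transition matrix between them. Removing one crossover arrow can create others, and most of the work goes into controlling this. Here the nets $\cN,\cN',\cN'',\dots$ are formed without any choices. Vectors are chosen only on the way back, independently for different pieces, so nothing has to be repaired. Since blocks may have any dimension, snake complexes and local systems need not be distinguished until Corollary~\ref{cor:indec}.

Finally, the use of the Krull--Schmidt theorem and of reduced representatives follows \cite{Pop23}. Subquotients defined by words in linear relations, such as $Q_w$, go back to Gelfand and Ponomarev \cite{GP68} and Ringel \cite{Rin75}, and were adapted to complexes in \cite{BT16}. We only evaluate them on complexes that are already decomposed, which is the easy part of that method.

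\end{document}
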